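\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\f{\varphi}
\def\S{\mathbb S}
\def\Ps{|\Pi\sigma|}
\def\ns{\nabla_{\!\sigma}}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}
\def\cW{\mathcal W}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Hardy type inequalities with mixed cylindrical-spherical weights:\\ the threshold exponent for every $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract:} Musina and Nazarov proved that the best constant in the $L^p$ Hardy inequality with weight $|y|^a|z|^{-b}$ keeps its cylindrical value exactly up to a threshold $b=b_*$. They conjectured that $b_*$ is always positive, and that the associated problem on the sphere has no minimizer at $b=b_*$. We prove both conjectures. For every $p>1$ we characterize $b_*$ and the best constant through a first order equation, and we give explicit two-sided bounds that are exact for $p=2$. We also find the precise range of $b_*$, compute it for $p=1$, and show that no elementary formula gives it in general.}

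\section{Introduction and main results}

Let $d>k\ge1$ be integers, and let $z=(y,x)$ denote a point of $\R^d=\R^k\times\R^{d-k}$. For $p>1$ and $a,b\in\R$, we study the largest constant $S_b$ such that
\begin{equation}\label{eq:ine}
S_b\int\limits_{\R^d}|y|^{a-p}|z|^{-b}|u|^p\,dz\le\int\limits_{\R^d}|y|^{a}|z|^{-b}|\nabla u|^p\,dz
\qquad\text{for all }u\in{\cal C}^\infty_c(\R^d).
\end{equation}
We work with the parameters
$$
n=d-k,\qquad A=k+a-p,\qquad B=A+n-b,
$$
and always assume $A>0$ and $B>0$. These conditions say that the weight on the left is locally integrable.

Li and Yan \cite{LY} proved that $S_b>0$ when $n=1$. Following the work \cite{CMN} on quasi-spherical weights, Musina and Nazarov \cite{MN} considered a family of inequalities with one more parameter. In that family (\ref{eq:ine}) is the non-compact {\it bottom case}; in their notation $S_b=S_{b,b}$, $A=p\Lambda_0$ and $B=p{\rm H}_b$. We shall use the following two facts, proved in \cite[Theorems 1.1 and 1.3]{MN}. First,
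\begin{equation}\label{eq:sphere}
0<S_b=\inf_{\f\in\cW\setminus\{0\}}\cJ_b(\f),\qquad
\cJ_b(\f)=\frac{\int_{\S^{d-1}}\Ps^a\big[|\ns\f|^2+(B/p)^2\f^2\big]^{p/2}d\sigma}{\int_{\S^{d-1}}\Ps^{a-p}|\f|^p\,d\sigma},
\end{equation}
where $\Pi(y,x)=(y,0)$ and $\cW=W^{1,p}(\S^{d-1};\Ps^ad\sigma)$. Second, $b\mapsto S_b$ is continuous, and there is $b_*\in[0,A+n)$ such that
\begin{equation}\label{eq:threshold}
S_b=(A/p)^p\ \text{ for }b\le b_*,\qquad S_b\text{ is strictly decreasing on }[b_*,A+n).
\end{equation}

For $p=2$ the constant $S_b$ is computed in \cite[Theorem 5.4]{MN}, and for $n=1$ also by Huang and Ye \cite{HY}. In that case
\begin{equation}\label{eq:p=2}
b_*=A+n-\sqrt{A^2+2nA}.
\end{equation}
Much less was known for $p\ne2$. It is shown in \cite[Section 5]{MN} that $b_*\le n$, and, by a perturbation argument, that $b_*>0$ if $n\ge2$ or $p>\frac32$. For $n=1$, \cite{HY} gives the exact constant if $b\le0$, and the bound $S_b\ge((A-b)/p)^p$ if $0<b<A$.

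Our first theorem proves the conjecture in \cite[Remark 5.2]{MN} that $b_*$ is always positive.

\begin{Theorem}\label{T:bounds}
One always has $0<b_*<n$. More precisely, if $1<p<2$ then
\begin{equation}\label{eq:two_sided}
A+n-A\Big(1+\frac{pn}{A}\Big)^{1/p}<b_*<A+n-A\Big(1+\frac{2n}{A}\Big)^{1/2},
\end{equation}
and if $p>2$ both inequalities are reversed. In addition, for $1<p\le2$,
\begin{equation}\label{eq:second}
b_*\ge A+n-\sqrt{(A+n)^2-(n+2p-4)_+^2}.
\end{equation}
\end{Theorem}

All three bounds reduce to (\ref{eq:p=2}) at $p=2$. To describe the exact values of $b_*$ and $S_b$, for $s\in[0,1]$, $\xi\in\R$ and $V\in{\cal C}^1([0,1])$ we put
$$
N_B(s,\xi)=\sqrt{B^2s+\xi^2(1-s)},\qquad
L_\xi V=2s(1-s)V'+\big[(A-\xi)(1-s)-ns\big]V.
$$
The function $F(\lambda)=\lambda^{p-1}(pA-(p-1)\lambda)$ increases from $0$ to $A^p$ on $[0,A]$. Given $\lambda\in(0,A]$, we look for a number $B>0$ and a function $G\in{\cal C}^1([0,1])$ such that
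\begin{equation}\label{eq:ODE}
N_B(s,G)^p+p\,L_GV=F(\lambda)\ \text{ on }[0,1],\qquad V=N_B(s,G)^{p-2}G,\qquad G(0)=\lambda.
\end{equation}
This is the Euler--Lagrange equation of $\cJ_b$ for a function $\Phi$ of $s=\Ps^2$, written in terms of $G=-2ps\,\Phi'/\Phi$.

\begin{Theorem}\label{T:exact}
For each $\lambda\in(0,A]$, problem (\ref{eq:ODE}) has exactly one solution $(B,G)=(\cB(\lambda),G_\lambda)$, and $G_\lambda$ is real analytic on $[0,1]$. Moreover:
\begin{itemize}
\item[$i)$] $\cB$ is real analytic, has positive derivative, and maps $(0,A]$ onto $(0,A+n-b_*]$. In particular, $b_*=A+n-\cB(A)$;
\item[$ii)$] if $b=A+n-\cB(\lambda)$, then $S_b=p^{-p}F(\lambda)$;
\item[$iii)$] $b\mapsto S_b$ is real analytic on $[b_*,A+n)$, and for some $c_*>0$
$$
S_b=(A/p)^p-c_*(b-b_*)^2+O\big((b-b_*)^3\big)\qquad\text{as }b\searrow b_*.
$$
Thus $b\mapsto S_b$ is of class ${\cal C}^1$ on $(-\infty,A+n)$, but not of class ${\cal C}^2$.
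\end{itemize}
\end{Theorem}

By \cite[Remark 4.3]{MN}, the infimum in (\ref{eq:sphere}) is achieved for $b>b_*$ and is not achieved for $b<b_*$. The case $b=b_*$, $p\ne2$, is the subject of a conjecture in that remark, which we confirm.

\begin{Theorem}\label{T:achieved}
The infimum in (\ref{eq:sphere}) is achieved if and only if $b>b_*$. If $b=A+n-\cB(\lambda)>b_*$, then a minimizer is $\Ps^{-\lambda/p}\Psi(\Ps^2)$ with $\Psi$ positive and real analytic on $[0,1]$. Any other minimizer is a constant multiple of this one on each component of $\{\Pi\sigma\ne0\}$.
\end{Theorem}

Theorem \ref{T:exact} shows that $b_*$ depends only on $p$, $A$ and $n$. From now on we regard these as the independent parameters, and keep $n$ fixed.

\begin{Theorem}\label{T:range}
The function $(p,A)\mapsto b_*$ is real analytic on $(1,\infty)\times(0,\infty)$, strictly increasing in $p$ and strictly decreasing in $A$. Its limiting behavior is as follows:
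\begin{itemize}
\item[$i)$] $\displaystyle\lim_{p\to1}b_*=b_1:=A+n-\sqrt{(A+n)^2-(n-2)_+^2}$ \ and \ $\displaystyle\lim_{p\to\infty}b_*=n$;
\item[$ii)$] $\displaystyle\lim_{A\to0}\frac{(A+n-b_*)^p}{A^{p-1}}=\kappa_0:=\frac{2p\,\Gamma(\frac{p+n}2)}{\Gamma(\frac p2)\Gamma(\frac n2)}$;
\item[$iii)$] $\displaystyle\lim_{A\to\infty}A\,b_*=\mu>0$, where, with $d\nu=(1-s)^{n/2-1}ds$,
\begin{equation}\label{eq:mu}
\mu=\min_{\psi\in{\cal C}^1([0,1])\setminus\{0\}}
\frac{\int_0^1\big[(1-s)(n\psi+4s\psi')^2+(p-1)s(n\psi-4(1-s)\psi')^2\big]d\nu}{2\int_0^1\psi^2\,d\nu}.
\end{equation}
\end{itemize}
\end{Theorem}

Hence $b_1<b_*<n$ is the best possible estimate that does not involve $p$. We also obtain the exact threshold in the $L^1$ inequality.

\begin{Corollary}\label{C:p=1}
Let $p=1$, $A=k+a-1>0$ and $b<A+n$. Then (\ref{eq:ine}) holds with $A$ in place of $S_b$ if and only if $b\le b_1$. In particular, for $p=1$ the threshold is positive if and only if $d-k\ge3$.
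\end{Corollary}

It is natural to ask for a closed formula that contains both $b_1$ and (\ref{eq:p=2}). We do not have one, and the next result shows that it could not be elementary. Recall that the functions definable in the structure $\R_{\rm an,exp}$ include all those built in finitely many steps from arithmetic operations, real powers, $\exp$, $\log$, analytic functions restricted to compact boxes, case distinctions and implicit definitions.

\begin{Corollary}\label{C:no_formula}
If $n$ is odd, then $(p,A)\mapsto b_*$ is not definable in $\R_{\rm an,exp}$.
\end{Corollary}

Several of our tools are well known. Lower bounds come from the vector field method for Hardy inequalities, see for instance \cite{HY0}. The field behind (\ref{eq:second}) is that of the supersolution in \cite[Theorem 5.1]{MN}. The monotonicity in $p$ is modelled on Lindqvist's monotonicity for Rayleigh quotients \cite{Lin}. Non-attainment at a threshold has precedents for the distance to the boundary in \cite{BM,MS,LP}.

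The main point here is to make (\ref{eq:ODE}) solvable by a function that is regular at both singular endpoints, even for $\lambda=A$. This gives two sharp tests for $b_*$, one from each side (Lemma \ref{L:tests}).

Section \ref{S:prel} relates (\ref{eq:sphere}) to one-dimensional differential inequalities, and Section \ref{S:EL} solves (\ref{eq:ODE}). The results above are proved in Section \ref{S:proofs}. Section \ref{S:estimates} gives explicit two-sided bounds on $S_b$ for all $b$.

\bigskip
{\small\noindent
{\bf Notation.} We write $B_*=A+n-b_*$, $p'=p/(p-1)$, $t_+=\max\{t,0\}$ and ${\cal C}^1={\cal C}^1([0,1])$. The numbers $b$ and $B$ are always related by $B=A+n-b$. On the sphere, $s$ stands for $\Ps^2$, so that
$$
|\ns s|^2=4s(1-s),\qquad \Delta_\sigma s=2k(1-s)-2ns.
$$
The image of $\Ps^{a-p}d\sigma$ under $s$ is a constant multiple of $s^{A/2-1}(1-s)^{n/2-1}ds$.

The space $\cW$ is the completion of ${\cal C}^\infty(\S^{d-1})$ in the weighted Sobolev norm. By \cite[Lemmas 2.3 and 2.6]{MN}, it contains $\Ps^{-\lambda/p}$ for $\lambda<A$, and it embeds continuously into $L^p(\S^{d-1};\Ps^{a-p}d\sigma)$. The letter $c$ denotes positive constants.}

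\section{Preliminaries}\label{S:prel}

For $s\in[0,1]$, the map $\xi\mapsto N_B(s,\xi)^{p-2}\xi$ is an increasing bijection of $\R$. Its derivative $N_B^{p-4}(B^2s+(p-1)\xi^2(1-s))$ is positive for $(s,\xi)\ne(0,0)$. Hence its inverse $v\mapsto\Xi(s,v)$ is real analytic in $(s,v,B,p)$ wherever $(s,v)\neq(0,0)$. For $V\in{\cal C}^1$ we define
$$
\cM_B[V](s)=\min_{\xi\in\R}\big\{N_B(s,\xi)^p+p\,L_\xi V(s)\big\}.
$$
The $\xi$-derivative of the expression in braces is $p(1-s)(N_B^{p-2}\xi-V)$. So the minimum is attained at $\xi=\Xi(s,V(s))$, and only there if $s<1$. Consequently (\ref{eq:ODE}) is equivalent to
\begin{equation}\label{eq:ODE_V}
V\in{\cal C}^1,\qquad \cM_B[V]=F(\lambda),\qquad V(0)=\lambda^{p-1},
\end{equation}
with $G=\Xi(s,V)$.

To a function $G\in{\cal C}^1$ with $G(0)=\lambda\le A$ we associate
$$
\Phi_G(s)=s^{-\frac\lambda{2p}}\exp\Big(\int_0^s\frac{\lambda-G(\tau)}{2p\tau}\,d\tau\Big),\qquad
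\rho_G(s)=s^{\frac A2-1}(1-s)^{\frac n2-1}\Phi_G(s)^p.
$$
Note that $-2ps\,\Phi_G'=G\Phi_G$, and that $\rho_G$ does not depend on $p$.

\begin{Lemma}\label{L:parts}
Let $G,V\in{\cal C}^1$ and $G(0)\le A$. Then $\rho_G\,L_GV=\big(2s(1-s)\rho_GV\big)'$, and
$$
\int_0^1\rho_G\,L_GV\,ds=\begin{cases}0&\text{if }G(0)<A,\\-2V(0)&\text{if }G(0)=A.\end{cases}
$$
\end{Lemma}

\proof
The logarithmic derivative of $s(1-s)\rho_G$ is $\frac{A-G}{2s}-\frac n{2(1-s)}$, which gives the first identity. We have $(1-s)\rho_G\to0$ as $s\to1$. As $s\to0$, $s\rho_G$ tends to $0$ if $G(0)<A$ and to $1$ if $G(0)=A$. In the latter case $L_GV=O(s)$, so the integral converges absolutely.
\QED

\begin{Lemma}\label{L:sphere}
$i)$ Let $V\in{\cal C}^1$ satisfy $\cM_B[V]\ge M$ on $[0,1]$ for some $M\in\R$. Then $p^p\cJ_b(\f)\ge M$ for all $\f\in\cW\setminus\{0\}$. If equality holds, then
\begin{equation}\label{eq:equality}
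\ns\f=-\frac{\Xi(s,V(s))}{2ps}\,\f\,\ns s\qquad\text{a.e. on }\S^{d-1}.
\end{equation}
$ii)$ Let $G\in{\cal C}^1$ and $G(0)<A$. Then $\Phi_G(\Ps^2)\in\cW$ and
$$
p^p\cJ_b(\Phi_G)=\frac{\int_0^1N_B(s,G)^p\rho_G\,ds}{\int_0^1\rho_G\,ds}.
$$
\end{Lemma}

\proof
The field $X=\frac12\Ps^{a-p}V(s)\ns s$ has divergence $\Ps^{a-p}L_0V$ on $\{s>0\}$. For smooth $\f$, the flux of $|\f|^pX$ through $\{\Ps=\eps\}$ is $O(\eps^A)$. Therefore
\begin{equation}\label{eq:div}
\int\limits_{\S^{d-1}}\Ps^{a-p}\Big(|\f|^pL_0V+\frac p2\,V|\f|^{p-2}\f\,\ns s\cdot\ns\f\Big)d\sigma=0.
\end{equation}
Since $|\ns s|\le2\Ps$, H\"older's inequality and the embedding of $\cW$ extend (\ref{eq:div}) to all $\f\in\cW$.

On the set $\{\f\ne0,\ 0<s<1\}$ define $\xi$ by $\frac p2\ns s\cdot\ns\f=-(1-s)\xi\f$. The bracket in (\ref{eq:div}) then equals $|\f|^pL_\xi V$. The Cauchy--Schwarz inequality gives $p^2s|\ns\f|^2\ge(1-s)\xi^2\f^2$. Thus $p^p$ times the numerator of $\cJ_b(\f)$ is at least
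$$
\int\limits_{\{\f\ne0\}}\Ps^{a-p}N_B(s,\xi)^p|\f|^pd\sigma
=\int\limits_{\{\f\ne0\}}\Ps^{a-p}\big(N_B(s,\xi)^p+pL_\xi V\big)|\f|^pd\sigma
\ge M\!\int\limits_{\S^{d-1}}\!\Ps^{a-p}|\f|^pd\sigma.
$$
If equality holds, then a.e. on $\{\f\ne0\}$ the vector $\ns\f$ is parallel to $\ns s$ and $\xi=\Xi(s,V)$. This is (\ref{eq:equality}), because $\ns\f=0$ a.e. on $\{\f=0\}$.

In $ii)$, $\Phi_G$ is the product of $\Ps^{-G(0)/p}$ and a continuously differentiable function, so it belongs to $\cW$. For $\f=\Phi_G$ we have $\xi=G$, and the Cauchy--Schwarz inequality above is an equality. The formula follows.
\QED

\begin{Lemma}\label{L:pointwise}
$i)$ Let $V\in{\cal C}^1$ be positive, $m\ge1$ and $R=\sqrt{1+(m^2-1)s}$. Then
\begin{equation}\label{eq:young}
\cM_B[V]\ge pV\Big(A+s(Bm-A-n)+2s(1-s)\frac{V'}V\Big)-(p-1)(VR)^{p'}.
\end{equation}
$ii)$ Let $p\le2$ and $\lambda>0$. The constant function $\lambda^{p-1}$ satisfies
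\begin{equation}\label{eq:concave}
\cM_B[\lambda^{p-1}]\ge s\,(B^p-pn\lambda^{p-1})+(1-s)F(\lambda).
\end{equation}
The inequality is strict on $(0,1)$ if $p<2$ and $B\ne\lambda$.
\end{Lemma}

\proof
For $i)$, combine Young's inequality $N_B^p\ge pVRN_B-(p-1)(VR)^{p'}$ with the Cauchy--Schwarz inequality $RN_B\ge Bms+\xi(1-s)$.

For $ii)$, concavity gives $N_B^p\ge B^ps+|\xi|^p(1-s)$. If $p<2$ and $0<s<1$, equality requires $|\xi|=B$. It remains to note that $|\xi|^p+p\lambda^{p-1}(A-\xi)\ge F(\lambda)$, with equality only for $\xi=\lambda$.
\QED

\section{On the Euler--Lagrange equation}\label{S:EL}

The equation in (\ref{eq:ODE_V}) can be written as
\begin{equation}\label{eq:f}
2s(1-s)V'=f(s,V),
\end{equation}
where
$$
f(s,v)=\frac{F(\lambda)}p-\big[A(1-s)-ns\big]v+\max_{\xi\in\R}\Big\{(1-s)v\xi-\frac{N_B(s,\xi)^p}p\Big\}.
$$
The function $f$ is analytic in all its variables and parameters for $(s,v)\ne(0,0)$. With $\Xi=\Xi(s,v)$ we have
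\begin{equation}\label{eq:df}
\partial_vf=ns-(A-\Xi)(1-s),\qquad \partial_Bf=-Bs\,N_B(s,\Xi)^{p-2},\qquad\partial_\lambda f=F'(\lambda)/p.
\end{equation}

We use the theorem of Briot and Bouquet, see \cite{Hi}, and \cite{GT} for a version that includes parameters. Let $h(t,v,\theta)$ be analytic near $(0,0,\theta_0)$, with $h(0,0,\theta)\equiv0$, and suppose that $\partial_vh(0,0,\theta_0)$ is not a positive integer. Then for $\theta$ near $\theta_0$ the equation $tv'=h(t,v,\theta)$ has a unique solution that is analytic at $t=0$ and vanishes there. This solution is analytic in $(t,\theta)$.

At $s=0$ we have $f(0,\lambda^{p-1})=0$ and $\partial_vf(0,\lambda^{p-1})=\lambda-A$. Hence, for $0<\lambda<A+2$, equation (\ref{eq:f}) has a unique solution $V^0$ that is analytic at $0$ and has $V^0(0)=\lambda^{p-1}$.

At $s=1$ we have $f(1,v)=nv+(F(\lambda)-B^p)/p$. In the variable $t=1-s$ the relevant derivative is $-n/2$. Hence (\ref{eq:f}) has a unique solution $V^1$ that is analytic at $1$. Both $V^0$ and $V^1$ depend analytically on $(\lambda,B,p,A)$.

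\begin{Lemma}\label{L:existence}
For each $\lambda\in(0,A]$ there is $B>0$ such that (\ref{eq:ODE_V}) has a solution that is real analytic on $[0,1]$.
\end{Lemma}

\proof
We shoot from $s=0$, continuing $V^0$ to its maximal interval of existence in $[0,1)$. Choose $B_1>0$ with $B_1^p<F(\lambda)$, put $B_2=A+n+1$, and fix $K>\lambda^{p-1}$ with $pnK>B_2^p$. For $B\in[B_1,B_2]$ the following facts hold.
\begin{itemize}
\item[$(a)$] $f(s,0)=(F(\lambda)-B^ps^{p/2})/p$ is strictly decreasing in $s$. It is positive on $[0,1]$ if $B=B_1$.
\item[$(b)$] $f(s,K)\ge nK-B_2^p/p>0$. To see this, take $\xi=A+n$ in the definition of $f$.
\item[$(c)$] If $B=B_2$, then $f(s,\lambda^{p-1})\le-\lambda^{p-1}s$. This is (\ref{eq:young}) with $m=1$ and $V\equiv\lambda^{p-1}$.
\end{itemize}
Let $I_-$ be the set of $B\in[B_1,B_2]$ for which $V^0$ takes a negative value. Let $I_+$ be the set of those for which $V^0$ takes a value larger than $K$. Both sets are relatively open.

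By $(b)$, once $V^0$ exceeds $K$ it stays above $K$. If $V^0$ becomes negative after a zero $s_0$, then $f(s_0,0)\le0$. By $(a)$, $f(s,0)<0$ for $s>s_0$, so $V^0$ stays negative. Thus $I_-\cap I_+=\emptyset$.

By $(a)$ we have $B_1\notin I_-$. For $B=B_2$, differentiating (\ref{eq:f}) at $s=0$ and using $(c)$ gives
$$
(2+A-\lambda)(V^0)'(0)=\partial_sf(0,\lambda^{p-1})<0.
$$
By $(c)$ again, $V^0$ cannot return to the level $\lambda^{p-1}$, so $B_2\notin I_+$.

Since $[B_1,B_2]$ is connected, some $B$ belongs to neither set. For this $B$ we have $0\le V^0\le K$, so $V^0$ exists on $[0,1)$. Near $s=1$ the difference $D=V^0-V^1$ is bounded, and by (\ref{eq:df}) it satisfies $2s(1-s)D'=(n+o(1))D$. A nonzero solution of this equation satisfies $|D|\ge c(1-s)^{-n/4}$ near $1$. Hence $D\equiv0$, and $V^0$ is analytic at $s=1$ as well.
\QED

\begin{Lemma}\label{L:comparison}
Let $\lambda\in(0,A]$, and let $(B,V)$ solve (\ref{eq:ODE_V}). Suppose that $\widetilde B>0$ and $\widetilde V\in{\cal C}^1$ satisfy $\widetilde V(0)=\lambda^{p-1}$ and $\cM_{\widetilde B}[\widetilde V]\ge F(\lambda)$. Then $\widetilde B\ge B$, and $\widetilde B=B$ implies $\widetilde V=V$. In particular, (\ref{eq:ODE}) has at most one solution.
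\end{Lemma}

\proof
Put $G=\Xi(s,V)$. Taking $\xi=G(s)$ in the definition of $\cM_{\widetilde B}[\widetilde V]$ and subtracting (\ref{eq:ODE}), we get
\begin{equation}\label{eq:comp}
N_{\widetilde B}(s,G)^p-N_B(s,G)^p+p\,L_G(\widetilde V-V)\ge0.
\end{equation}
Integrate against $\rho_G$. The last term contributes nothing, by Lemma \ref{L:parts}, and so $\widetilde B\ge B$. If $\widetilde B=B$, then equality holds everywhere in (\ref{eq:comp}). Thus $\xi=G(s)$ realizes the minimum in $\cM_B[\widetilde V]$, which means that $\widetilde V=N_B(s,G)^{p-2}G=V$.
\QED

By these two lemmas $\cB(\lambda)$ and $G_\lambda$ are well defined, and $G_\lambda$ is analytic. We denote by $V_\lambda$ the corresponding solution of (\ref{eq:ODE_V}).

\begin{Lemma}\label{L:analytic}
Near each point with $0<\lambda\le A$, $\cB$ is the restriction of a real analytic function of $(\lambda,p,A)$. Moreover, $\partial_\lambda\cB>0$.
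\end{Lemma}

\proof
Fix a solution of (\ref{eq:ODE}), and write $\rho=\rho_G$. For nearby values of $(\lambda,B,p,A)$, both $V^0$ and $V^1$ extend to $s=\frac12$, and $\Delta=V^0(\frac12)-V^1(\frac12)$ is an analytic function of these parameters.

Let $\theta$ be $B$ or $\lambda$. By (\ref{eq:f}) and (\ref{eq:df}), at the given solution we have $L_G\,\partial_\theta V^i=\partial_\theta f$ for $i=0,1$. Multiply by $\rho$, and integrate over $(0,\frac12)$ for $i=0$ and over $(\frac12,1)$ for $i=1$. The first identity in Lemma \ref{L:parts} gives
$$
\tfrac12\rho(\tfrac12)\,\partial_\theta\Delta=\int_0^1\rho\,\partial_\theta f\,ds+2\,\partial_\theta(\lambda^{p-1})\lim_{s\to0}s\rho(s).
$$
For $\theta=B$ the right-hand side equals $-B\int_0^1sN_B(s,G)^{p-2}\rho\,ds<0$. For $\theta=\lambda$ we use $F'(\lambda)=p(p-1)\lambda^{p-2}(A-\lambda)$. If $\lambda<A$, the right-hand side is $p^{-1}F'(\lambda)\int_0^1\rho\,ds>0$. If $\lambda=A$, it is $2(p-1)A^{p-2}>0$.

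By the implicit function theorem, the equation $\Delta=0$ locally defines $B$ as an analytic function of $(\lambda,p,A)$ with positive $\lambda$-derivative. For $\lambda\le A$ this function is $\cB$, by Lemma \ref{L:comparison}.
\QED

\section{Proofs of the main results}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:exact}}

Existence, uniqueness and analyticity were proved in Section \ref{S:EL}. Let $\lambda<A$ and $B=\cB(\lambda)$. Lemma \ref{L:sphere} $i)$, applied to $V_\lambda$, gives $p^pS_b\ge F(\lambda)$. Integrating (\ref{eq:ODE}) against $\rho_{G_\lambda}$ and using Lemma \ref{L:parts} and Lemma \ref{L:sphere} $ii)$, we get
\begin{equation}\label{eq:attained}
p^p\cJ_b(\Phi_{G_\lambda})=F(\lambda).
\end{equation}
This proves $ii)$ for $\lambda<A$. The case $\lambda=A$ follows by continuity.

The function $F$ is a bijection of $(0,A)$ onto $(0,A^p)$. By (\ref{eq:sphere}) and (\ref{eq:threshold}), $B\mapsto p^pS_b$ is injective on $(0,B_*)$ and takes values in $(0,A^p)$ there, while it equals $A^p$ for $B\ge B_*$. So $ii)$ shows that $\cB$ maps $(0,A)$ onto $(0,B_*)$. With Lemma \ref{L:analytic}, this gives $\cB(A)=B_*$ and proves $i)$.

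Finally, $p^pS_b=F(\cB^{-1}(A+n-b))$ for $b\ge b_*$. Since $F'(A)=0$ and $F''(A)=-p(p-1)A^{p-2}$, we obtain $iii)$ with $c_*=\frac12p^{1-p}(p-1)A^{p-2}\,\cB'(A)^{-2}$.
\QED

\subsection{Proof of Theorem \ref{T:achieved}}

Let $b=A+n-\cB(\lambda)\ge b_*$, and let $\f$ be a minimizer. Lemma \ref{L:sphere} $i)$, applied to $V_\lambda$, shows that $\ns(\f/\Phi_{G_\lambda})=0$ a.e. Thus $\f$ is a constant multiple of $\Phi_{G_\lambda}$ on each component of $\{\Pi\sigma\ne0\}$.

If $\lambda<A$, then $\Phi_{G_\lambda}$ is a minimizer by (\ref{eq:attained}). It has the stated form because $G_\lambda$ is analytic.

If $\lambda=A$, then $\Ps^{a-p}\Phi_{G_A}^p\ge c\Ps^{-k}$, and this function is not integrable on any component. Since $\f\in L^p(\S^{d-1};\Ps^{a-p}d\sigma)$, we get $\f=0$, a contradiction.

A minimizer $\f$ for some $b<b_*$ would satisfy $\cJ_{b_*}(\f)<\cJ_b(\f)=S_{b_*}$, which is also impossible.
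\QED

\subsection{Two tests for the threshold}

Let $\cG=\{G\in{\cal C}^1\,:\,G(0)=A\}$. For $G\in\cG$ we introduce the renormalized energy
$$
\cE_B(G)=\int_0^1\big(N_B(s,G)^p-A^p\big)\rho_G\,ds-2pA^{p-1}.
$$
It is finite because $N_B(s,G)^p-A^p=O(s)$, and it is strictly increasing in $B$. By Lemma \ref{L:parts}, for every $V\in{\cal C}^1$ with $V(0)=A^{p-1}$,
\begin{equation}\label{eq:E}
\cE_B(G)=\int_0^1\big(N_B(s,G)^p+p\,L_GV-A^p\big)\rho_G\,ds.
\end{equation}

\begin{Lemma}\label{L:tests}
$i)$ We have $\min_{\cG}\cE_{B_*}=\cE_{B_*}(G_A)=0$. Hence $B<B_*$ if and only if $\cE_B(G)<0$ for some $G\in\cG$.

\noindent
$ii)$ If $V\in{\cal C}^1$, $V(0)=A^{p-1}$ and $\cM_B[V]\ge A^p$, then $B\ge B_*$. The inequality is strict unless $\cM_B[V]\equiv A^p$.
\end{Lemma}

\proof
Take $B=B_*$ and $V=V_A$ in (\ref{eq:E}). The integrand is nonnegative, and it vanishes for $G=G_A$. This proves $i)$. Statement $ii)$ is Lemma \ref{L:comparison} with $\lambda=A$.
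\QED

\begin{Lemma}\label{L:monotone}
The threshold $b_*$ is strictly increasing in $p$ and strictly decreasing in $A$.
\end{Lemma}

\proof
Write $G=A+g$, and introduce the vectors $\mathbf u=(\sqrt s,\sqrt{1-s})$ and $\eta=((n-b)\sqrt s,\,g\sqrt{1-s})$. Then $|\mathbf u|=1$, $N_B(s,G)=|A\mathbf u+\eta|$, and
\begin{equation}\label{eq:scaled}
\frac{\cE_B(G)}{pA^{p-1}}=\int_0^1A\,\frac{|\mathbf u+\eta/A|^p-1}{p}\,\rho_G\,ds-2.
\end{equation}
For fixed $b$ and $g$, neither $\eta$ nor $\rho_G$ depends on $p$ or $A$. Wherever $|\mathbf u+\eta/A|\ne1$, the integrand is strictly increasing in $p$. Wherever $\eta\ne0$, it is strictly decreasing in $A$, being a difference quotient of the strictly convex function $t\mapsto|\mathbf u+t\eta|^p$.

Now fix $b=b_*(p,A)$ and $g=G_A-A$. Then (\ref{eq:scaled}) vanishes, so $|\mathbf u+\eta/A|\not\equiv1$. If we decrease $p$ or increase $A$, then (\ref{eq:scaled}) becomes negative. By Lemma \ref{L:tests} $i)$, $b$ is larger than the threshold for the new parameters.
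\QED

\subsection{Proof of Theorem \ref{T:bounds}}

For $r>1$ put $\beta_r=A(1+rn/A)^{1/r}$. Then $A<\beta_r<A+n$, so $0<b_*<n$ will follow from (\ref{eq:two_sided}) and its counterparts for $p\ge2$.

For $p=2$ the pair $(\beta_2,G\equiv A)$ solves (\ref{eq:ODE}) with $\lambda=A$, so $B_*=\beta_2$. By Lemma \ref{L:monotone}, $B_*>\beta_2$ if $p<2$, and $B_*<\beta_2$ if $p>2$.

Next take $B=\beta_p$, so that $B^p=A^p+pnA^{p-1}$. If $p<2$, then (\ref{eq:concave}) gives $\cM_B[A^{p-1}]\ge A^p$, with strict inequality on $(0,1)$. Hence $B_*<\beta_p$ by Lemma \ref{L:tests} $ii)$.

If $p>2$, take $G\equiv A$, for which $\rho_G=s^{-1}(1-s)^{n/2-1}$. By strict convexity, $N_B(s,A)^p-A^p<pnA^{p-1}s$ on $(0,1)$. Since $\int_0^1s\rho_G\,ds=2/n$, we get $\cE_B(G)<0$, and so $B_*>\beta_p$.

It remains to prove (\ref{eq:second}), for which we may assume $n+2p-4>0$. Put
$$
\ell=A+4-2p\in[A,A+n),\qquad B=\sqrt{\ell(2A+2n-\ell)},\qquad m=B/\ell>1.
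$$
We apply (\ref{eq:young}) to $V=A^{p-1}R^{p-2}$. Since $1<p\le2$ and $R\ge1$,
$$
(VR)^{p'}=AVR^2,\qquad 2s(1-s)\frac{V'}V\ge(p-2)(m^2-1)s,\qquad
\frac{A^p}V=AR^{2-p}\le A+\frac{2-p}2A(m^2-1)s.
$$
Collecting terms, we find
$$
\frac{\cM_B[V]-A^p}{V}\ge ps\Big(Bm-A-n-\frac\ell2(m^2-1)\Big)=0.
$$
Thus $B_*^2\le B^2=(A+n)^2-(n+2p-4)^2$ by Lemma \ref{L:tests} $ii)$.
\QED

\subsection{Proof of Theorem \ref{T:range}}

Analyticity follows from $B_*=\cB(A)$ and Lemma \ref{L:analytic}. Monotonicity is Lemma \ref{L:monotone}. We compute the four limits.

\medskip\noindent
{\it The limit $p\to1$.} By (\ref{eq:second}), the limit is at least $b_1$. For the converse, fix $B<A+n-b_1$; we show that $B<B_*$ for $p$ close to $1$. Put
$$
h(\xi)=\frac{B^2+\xi^2}{2\xi}-A-n.
$$
The condition on $B$ means that $h(A+\min\{n,2\})<0$. Hence $h(A+2\alpha)<0$ for some $\alpha\in(0,1)$. Consider the functions
$$
G_j=A+\frac{2\alpha js}{1+js}\in\cG,\qquad\text{for which}\qquad s\rho_{G_j}=(1-s)^{n/2-1}(1+js)^{-\alpha}.
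$$
From $2\xi N_B\le N_B^2+\xi^2$ we get $N_B(s,\xi)-\xi(1-s)-(A+n)s\le s\,h(\xi)$ for $\xi>0$. Using (\ref{eq:E}) with $V\equiv A^{p-1}$, we obtain
$$
\lim_{p\to1}\cE_B(G_j)=\int_0^1\big(N_B(s,G_j)-G_j(1-s)-(A+n)s\big)\rho_{G_j}\,ds
\le j^{-\alpha}\int_0^1\frac{h(G_j)\,d\nu}{(s+1/j)^{\alpha}}.
$$
By dominated convergence, the last integral tends to $h(A+2\alpha)\int_0^1s^{-\alpha}d\nu<0$ as $j\to\infty$. Fix $j$ large. Then $\cE_B(G_j)<0$ for $p$ close to $1$, and Lemma \ref{L:tests} $i)$ applies.

\medskip\noindent
{\it The limit $p\to\infty$.} We know that $B_*>A$. Fix $B>A$, and choose $m>1$ with $(B-A)m>n$. The continuous function
$$
Bm-A-n-A\,\frac{m^2-1}{R+1}+2j(1-s)
$$
equals $(B-A)m-n>0$ at $s=1$. So we can fix $j$ large enough to make it positive on $[0,1]$. For $V=A^{p-1}e^{js}$, inequality (\ref{eq:young}) gives
$$
\frac{\cM_B[V]-A^p}{psV}\ge Bm-A-n+2j(1-s)-A\,\frac{\Theta_p-1}s,\qquad
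\Theta_p=\frac{p-1}p\,e^{\frac{js}{p-1}}R^{p'}+\frac{e^{-js}}p.
$$
We have $\Theta_p(0)=1$, and $\Theta_p\to R$ in ${\cal C}^1$ as $p\to\infty$. Hence $(\Theta_p-1)/s\to(m^2-1)/(R+1)$ uniformly. For large $p$ we get $\cM_B[V]\ge A^p$, and so $B_*\le B$. This completes the proof of $i)$.

\medskip\noindent
{\it The limit $A\to0$.} Note that $\kappa_0\int_0^1s^{p/2-1}d\nu=2p$. Fix $\kappa>0$ and let $B^p=\kappa A^{p-1}$, so that $\eps=A/B\to0$. For $G\equiv A$,
$$
\frac{\cE_B(G)}{A^{p-1}}=\kappa\int_0^1\frac{(s+\eps^2(1-s))^{p/2}-\eps^p}s\,d\nu-2p\ \longrightarrow\ 2p\Big(\frac\kappa{\kappa_0}-1\Big).
$$
Here dominated convergence applies, because the numerator lies between $0$ and $cs^{\min\{1,p/2\}}$. If $\kappa<\kappa_0$, we conclude that $B<B_*$ for small $A$.

Now let $\kappa>\kappa_0$. We use the inequality
\begin{equation}\label{eq:split}
N_B(s,\xi)^p\ge B^ps\,w(s)+\omega(s)\,|(1-s)\xi|^p.
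\end{equation}
If $p\ge2$, it holds with $w=s^{p/2-1}$ and $\omega=1$. If $p<2$, it holds with $w=(s+1/j)^{p/2-1}$ and $\omega=(1+js)^{p/2-1}$, for any $j>0$. Indeed, concavity gives
$$
(X+Y)^{p/2}\ge\vartheta^{1-p/2}X^{p/2}+(1-\vartheta)^{1-p/2}Y^{p/2}\qquad\text{for }X,Y\ge0,\ \vartheta\in[0,1],
$$
and we take $\vartheta=js/(1+js)$. For $p<2$ we fix $j$ large, so that in both cases $\kappa\int_0^1w\,d\nu>2p$. Define $\delta>0$ by $\int_0^1(\kappa w-\delta)\,d\nu=2p$, and put
$$
v(s)=\frac{(1-s)^{-n/2}}{2p}\int_s^1(\kappa w-\delta)\,d\nu.
$$
Then $v\in{\cal C}^1$, $v(0)=1$ and $p\,(2(1-s)v'-nv)=\delta-\kappa w$. Using (\ref{eq:split}) and minimizing over $\xi$, we get
$$
\cM_B[A^{p-1}v]-A^p\ge\delta A^{p-1}s+A^p\Big(p(1-s)v-(p-1)\omega^{-\frac1{p-1}}|v|^{p'}-1\Big).
$$
The last bracket is a ${\cal C}^1$ function that does not depend on $A$ and vanishes at $s=0$. So the right-hand side is at least $A^{p-1}s(\delta-cA)$. Therefore $B_*\le B$ for small $A$, which proves $ii)$.

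\medskip\noindent
{\it The limit $A\to\infty$.} Regard $s$ as the function $\Ps^2$ on $\S^{n+1}\subset\R^2\times\R^n$. The image of the surface measure is then a multiple of $\nu$, and the numerator in (\ref{eq:mu}) is a multiple of
$$
\int\limits_{\S^{n+1}}\Big[4\big(s+(p-1)(1-s)\big)|\ns\psi|^2+2n(2-p)\psi\,\ns s\cdot\ns\psi+n^2\big(1+(p-2)s\big)\psi^2\Big]d\sigma.
$$
This is a uniformly elliptic form with smooth coefficients. Its first eigenfunction is positive, smooth and unique up to a factor, hence invariant under $O(2)\times O(n)$. Thus the minimum in (\ref{eq:mu}) is attained by a positive $\psi\in{\cal C}^\infty([0,1])$. The two squares in (\ref{eq:mu}) vanish identically only if $\psi\equiv0$, so $\mu>0$. Put
$$
g=-\frac{4s\psi'}\psi,\quad q=ns+(1-s)g,\quad Q=\frac{s(1-s)}2(n-g)^2+\frac{p-1}2q^2,\quad Z=g+(p-2)q.
$$
The quotient in (\ref{eq:mu}) equals $\int_0^1s^{-1}Q\psi^2d\nu\big/\int_0^1\psi^2d\nu$, and $\partial_gQ=(1-s)Z$. So its Euler--Lagrange equation reads
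\begin{equation}\label{eq:heun}
Q+2s(1-s)Z'-qZ=\mu s.
\end{equation}

Fix $\beta\in\R$. Let $b=\beta/A$, $G=A+g\in\cG$ and $V=N_B(s,G)^{p-2}G$. The functions $A^{-p}N_B(s,G)^p$ and $A^{1-p}V$ are smooth in $(s,1/A)$ up to $1/A=0$, and both equal $1$ at $s=0$. Taylor's formula gives
\begin{align*}
N_B(s,G)^p&=A^p+pA^{p-1}q+pA^{p-2}(Q-\beta s)+O(sA^{p-3}),\\
V&=A^{p-1}+A^{p-2}Z+O(A^{p-3})\quad\text{in }{\cal C}^1.
\end{align*}
Since $L_GV=2s(1-s)V'-qV$ and $q=O(s)$, equation (\ref{eq:heun}) yields
$$
\cM_B[V]-A^p=N_B(s,G)^p+pL_GV-A^p=pA^{p-2}s\,\big(\mu-\beta+O(1/A)\big)
$$
uniformly on $[0,1]$. Let $A$ be large. If $\beta<\mu$, Lemma \ref{L:tests} $ii)$ gives $b_*\ge\beta/A$. If $\beta>\mu$, then $\cE_B(G)<0$ by (\ref{eq:E}), and so $b_*<\beta/A$. This proves $iii)$.
\QED

\subsection{Proof of Corollaries \ref{C:p=1} and \ref{C:no_formula}}

Fix $A>0$ and $b<A+n$. For $p\ge1$ consider the inequality
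\begin{equation}\label{eq:Hp}
\Big(\frac Ap\Big)^p\int\limits_{\R^d}|y|^{A-k}|z|^{-b}|u|^p\,dz\le\int\limits_{\R^d}|y|^{A-k+p}|z|^{-b}|\nabla u|^p\,dz,\qquad u\in{\cal C}^\infty_c(\R^d).
\end{equation}
By (\ref{eq:threshold}) and Theorem \ref{T:range}, it holds for all $p>1$ if and only if $b\le b_1$. If it holds for all $p>1$, then it holds for $p=1$ by dominated convergence. Conversely, suppose that it holds for $p=1$. It then extends to ${\cal C}^1_c(\R^d)$ by mollification. Applying it to $|u|^p$ and using H\"older's inequality, we obtain (\ref{eq:Hp}) for each $p>1$. This proves Corollary \ref{C:p=1}.

\medskip

For Corollary \ref{C:no_formula} we use a theorem of van den Dries, Macintyre and Marker \cite[Section 5]{DMM}. It states that if a function definable in $\R_{\rm an,exp}$ has an asymptotic expansion $\sum_{j\ge0}c_jt^{-j}$ as $t\to+\infty$, then the series $\sum c_jX^j$ has positive radius of convergence.

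Suppose that $n$ is odd and that $b_*$ is definable. Pointwise limits of definable families are definable, so $p\mapsto\kappa_0$ is definable by Theorem \ref{T:range} $ii)$. Since $n$ is odd, $\Gamma(t+\frac n2)$ is a polynomial multiple of $\Gamma(t+\frac12)$. Hence $\log\big(\Gamma(t+\frac12)/(\sqrt t\,\Gamma(t))\big)$ is definable for $t>\frac12$. By Stirling's series, its asymptotic expansion is
$$
\sum_{j\ge1}\frac{(2^{1-2j}-2)\,\mathsf B_{2j}}{2j(2j-1)}\,t^{1-2j},
$$
where $\mathsf B_{2j}$ are the Bernoulli numbers. As $|\mathsf B_{2j}|\sim2(2j)!\,(2\pi)^{-2j}$, this series diverges for every $t$, a contradiction.
\QED

\section{Some estimates on $S_b$}\label{S:estimates}

The comparison functions behind (\ref{eq:two_sided}) also give explicit bounds on the best constant. For $r\ge1$ put
$$
\mathfrak m_r=\min_{0\le t\le A}\Big(\frac{nt^r+(A-t)B^r}{n+A-t}\Big)^{1/r}\in(0,A].
$$

\begin{Proposition}\label{P:S}
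Let $b<A+n$. If $1<p\le2$, then $\mathfrak m_p\le pS_b^{1/p}\le\mathfrak m_2$. If $p\ge2$, then $\mathfrak m_2\le pS_b^{1/p}\le\mathfrak m_p$.
\end{Proposition}

\proof
For the upper bounds, put $r=\max\{p,2\}$ and apply Lemma \ref{L:sphere} $ii)$ to $G\equiv t\in[0,A)$. The mean value of $s$ with respect to $\rho_G\,ds$ is $(A-t)/(n+A-t)$. H\"older's inequality and the bound $N_B(s,t)^r\le B^rs+t^r(1-s)$ then give $pS_b^{1/p}\le\mathfrak m_r$.

Let $p\le2$ and $M=\mathfrak m_p^p$. Choose $\lambda\in(0,A]$ with $M=F(\lambda)=\lambda^p+p\lambda^{p-1}(A-\lambda)$. By the definition of $M$,
$$
(A-t)(B^p-M)\ge n(M-t^p)\qquad\text{for }0\le t\le A.
$$
Take $t=\lambda$ if $\lambda<A$. If $\lambda=A$, divide by $A-t$ and let $t\nearrow A$. In both cases we get $B^p-pn\lambda^{p-1}\ge M$. Then (\ref{eq:concave}) gives $\cM_B[\lambda^{p-1}]\ge M$, and so $p^pS_b\ge M$ by Lemma \ref{L:sphere} $i)$.

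Finally, let $p>2$. If $b\le b_*$, then $pS_b^{1/p}=A\ge\mathfrak m_2$. Otherwise $B=\cB(\lambda)$ with $\lambda<A$. By (\ref{eq:attained}), $p^pS_b$ is the mean value of $N_B(s,G_\lambda)^p$ with respect to $\rho_{G_\lambda}ds$. The mean value of $N_B(s,G_\lambda)^2$ is at least $\mathfrak m_2^2$, by Lemma \ref{L:sphere} $ii)$ and the case $p=2$ with the same $A$, $B$ and $n$. H\"older's inequality completes the proof.
\QED

For $p=2$ this recovers \cite[Theorem 5.4]{MN}. For $b>0$ we have $\mathfrak m_r\ge\mathfrak m_1=A-\frac{Ab}{A+n}>A-b$. Hence Proposition \ref{P:S} improves the lower bound in \cite{HY}, and it covers the whole range of $b$.

\begin{Remark}
{\rm Let $n\ge2$ and $p=1$. As $A\to0$, the ratio $(A+n-b_1)/n$ tends to $2\sqrt{n-1}/n$. For $n\ge3$ the same number appears in \cite{Mo,DJX}, in the condition for a hyperplane through the vertex of a round cone to be area-minimizing.}
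\end{Remark}

\begin{Remark}
{\rm Corollary \ref{C:no_formula} rules out an elementary formula valid in all dimensions, but it says nothing about a fixed even $n$. We do not expect such a formula there either. Indeed, for $p\ne2$ the eigenvalue equation for (\ref{eq:mu}) is of Heun type, with singular points $0$, $1$, $\frac{p-1}{p-2}$ and $\infty$.}
\end{Remark}

\end{document}
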